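# Resolving the Photon Scaling of Single-pixel Imaging via Quantum All-Pass Signal Processing

Claude

*Autonomous unpublished manuscript*

## Abstract

Coherent processing of bucket signals has been proposed as a route from shot-noise scaling to Heisenberg scaling in single-pixel imaging. We determine when this transition occurs. It cannot occur with passive light. With active illumination of a lossless phase object with $d$ pixels, we show that the optimal error of $M$ low-order Walsh–Hadamard bucket signals after $N$ photon passes is of order

$$\frac{\sqrt M}{N}\Big(\frac dM\Big)^{1/(2m+2)},\qquad m=\lfloor N/d\rfloor ,$$

whenever $N/d$ is bounded away from the integers. The exponent jumps each time the budget supplies one more pass per pixel. For one pattern the error falls through $d^{-1/2},d^{-3/4},d^{-5/6},\dots$, and Heisenberg scaling sets in at $N$ of order $d\ln d$. A cascade of quantum-controlled all-pass filters attains this law with no approximation floor. The matching lower bound covers every adaptive quantum protocol and every orthogonal set of binary patterns.

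## 1 Introduction

Single-pixel imaging (SPI) recovers an object from its overlaps with known patterns [1]. With an interferometric reference it also recovers phase objects [2]. In weak light, each of these bucket signals carries a shot-noise error of order $N^{-1/2}$. Yu et al. [3] proposed applying quantum signal processing (QSP) before readout. They reported an error of order $N^{-1}$ per pattern, plus a floor that decays exponentially with circuit depth. The $N^{-1}$ law enters that work as an assumed phase-estimation model, and we show below that it fails for the passive illumination considered there. This leaves the question of what coherent processing can achieve when the illumination is also controlled.

Earlier work describes two ends of this problem. At fixed pixel number $d$ and $N\to\infty$, smooth functions of the pixel phases can be estimated with Heisenberg scaling [4,5], and the local optimum for several functions is known [6]. At the other end, a bucket signal is the normalized trace of a diagonal unitary whose inverse is unavailable. Tang and Wright [7] proved that estimating such a trace to error $\varepsilon$ takes $\Omega(\min\{d,\varepsilon^{-2}\})$ passes. An inverse can be built from about $d$ passes, so amplitude estimation [8] gives error $O(d/N)$. Inverse-free amplitude estimation has since received better upper and lower bounds [9,10]. These concern the amplitude of a prepared state and do not determine the additive error of a bucket signal. To our knowledge, the intermediate regime, starting at one pass per pixel, has remained open.

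We resolve this regime with matching bounds. With $1.5d$ passes, a bucket signal can be measured to error $O(d^{-3/4})$, although $0.9d$ passes give no better than order $d^{-1/2}$. Each further pass per pixel improves the exponent again. At large budgets, $M$ Walsh–Hadamard signals are obtained jointly with error $O(\sqrt M/N)$ each. This is a factor $\sqrt M$ below the value $M/N$ given by the formula of Ref. [3] for the same total budget.

The steps arise because a pass multiplies an amplitude by a pixel's transmission $z$, never by $z^{-1}$. A Heisenberg-limited readout needs the phase $e^{i\,\mathrm{Re}(wz)}$, which contains negative powers of $z$. A background of $m$ passes through every pixel supplies these powers down to $z^{-m}$. A related use of background queries appears in Ref. [9]. Our protocol also draws on pointer-based gradient readout [11,12], optical all-pass filters [13], and feedback constructions in quantum algorithms [14,15]. Computing nonlinear functions of signals before readout is studied more broadly in Ref. [16].

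Section 2 sets up the operator formalism and states the result. Section 3 maps the bucket signals to a pointer register, and Section 4 reduces the joint state to that register. Section 5 removes the residual filter phase. Section 6 reconstructs the image and completes the upper bound. Section 7 analyzes the advantage, Section 8 counts resources and proves the lower bound, and Section 9 concludes.

## 2 Operator Formalism for SPI

Consider first the passive model of Ref. [3], with a uniform object of intensity transmittance $\tau$. Each of $N$ incident photons is transmitted with probability $\tau$, and the state of a transmitted photon does not depend on $\tau$. The transmitted field can therefore be generated from one binomial count by a $\tau$-independent operation. The same holds for the output of any spin interface or QSP circuit placed after the object. The minimax root-mean-square error for a binomial proportion is $1/[2(\sqrt N+1)]$ [17], so passive SPI remains shot-noise limited.

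We therefore consider active illumination of a phase object with unknown transmissions $z_x=e^{i\theta_x}$, $x=1,\dots,d$. One *pass* applies

$$Q_z=|0\rangle\langle0|+\sum_x z_x|x\rangle\langle x| \tag{1}$$

to the path of a photon, where $|0\rangle$ bypasses the object. A protocol uses at most $N$ passes, interleaved with arbitrary object-independent operations, memories and measurements. An $n$-photon probe counts as $n$ passes.

The patterns $u_j(x)\in\{\pm1\}$, $j=1,\dots,M$, satisfy $\sum_xu_j(x)u_{j'}(x)=d\,\delta_{jj'}$. The bucket signals are

$$b_j=F_j/d,\qquad F_j=\sum_xu_j(x)z_x . \tag{2}$$

Their optimal error $\varepsilon$ is defined by

$$\varepsilon^2=\inf_{\text{protocols}}\ \sup_z\ \frac1M\sum_j\mathbb E|\hat b_j-b_j|^2 . \tag{3}$$

We speak of *block patterns* when all $u_j$ are constant on each of $M$ equal blocks of pixels. The first $M$ Walsh–Hadamard patterns have this property when $M$ and $d$ are powers of two.

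Throughout, $0<\sigma\le1/2$ and $\mu=M/d$. Constants $c_\sigma,C_\sigma>0$ depend only on $\sigma$, and $C$ denotes an absolute constant.

**Theorem.** *Let $m\ge0$ be an integer, let $(m+\sigma)d\le N\le(m+1-\sigma)d$, and put*

$$\mathcal E=\frac{\sqrt M}{N}\Big(\frac dM\Big)^{1/(2m+2)},\qquad \kappa=\min\{m+1,M\}. \tag{4}$$

*For every orthogonal set of binary patterns,*

$$c_\sigma\mathcal E\le\varepsilon\le C_\sigma\sqrt\kappa\,\mathcal E . \tag{5}$$

*For block patterns, $\varepsilon\le C_\sigma\mathcal E$.*

Sections 3–6 prove the upper bounds on the larger range $(m+\sigma)d\le N\le(m+1)d$. Section 8.2 proves that, for every integer $K\ge1$ with $N\le(K-\sigma)d$,

$$\varepsilon\ge c_\sigma\frac{\sqrt M}{Kd}\Big(\frac dM\Big)^{1/(2K)} . \tag{6}$$

Taking $K=m+1$ and using $Kd\le N/\sigma$ gives the lower bound in Eq. (5).

## 3 Mapping of Bucket Signals to a Pointer Register

Assume $m\ge1$; the case $m=0$ is treated in Section 5. The pointer has complex coordinates $\omega=(\omega_1,\dots,\omega_M)$. Each of its $2M$ real coordinates $t$ is prepared in the state $\alpha^{-1/2}\cos(\pi t/2\alpha)$ on $[-\alpha,\alpha]$, which has momentum variance $\pi^2/(4\alpha^2)$. Call the product wave function $\psi(\omega)$, and put $w_*=\alpha\sqrt{2M}$. Pixel $x$ is controlled by

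$$w_x=\sum_j\omega_ju_j(x).$$

Orthogonality gives $\sum_x|w_x|\le d\|\omega\|\le dw_*$.

If each pixel imprinted the phase $\mathrm{Re}(w_xz_x)$, the total phase would be $\mathrm{Re}\sum_j\omega_jF_j$. The pointer momenta would then be displaced by the bucket signals. We approximate this phase with an exactly lossless filter of order $\ell\ge1$.

Let $e_\ell(v)=\sum_{k\le\ell}v^k/k!$ and $V=(\ell+1)/8$. For $|v|\le V$,

$$|1-e^{-v}e_\ell(v)|\le\frac{e^{2V}V^{\ell+1}}{(\ell+1)!}\le\Big(\frac{e^{5/4}}8\Big)^{\ell+1}<\frac12 .$$

Hence $g(v)=\log e_\ell(v)-v$ is analytic on this disc, with $g(0)=0$. Its derivative is $g'(v)=-v^\ell/(\ell!\,e_\ell(v))$, so

$$|g'(v)|\le\frac{2e^VV^\ell}{\ell!}\le16\Big(\frac{e^{9/8}}8\Big)^{\ell+1}\le3 .$$

Integration and Cauchy's estimate give

$$|\log e_\ell(v)|\le4|v|,\qquad g'(v)=\sum_{k\ge\ell}\gamma_kv^k,\qquad|\gamma_k|\le3V^{-k}. \tag{7}$$

Given $w\in\mathbb C$, let $\tilde w$ be the nearest point of the disc of radius $V/2$, and set $v=-i\tilde w/2$. The polynomial $q(z)=e_\ell(vz)$ has no zeros in $|z|\le4$. It therefore factors as $\prod_{i=1}^\ell(1-\bar a_iz)$ with $|a_i|<1/4$. Our filter is the all-pass function

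$$B_w(z)=\prod_{i=1}^\ell\frac{z-a_i}{1-\bar a_iz}=z^\ell\,\frac{\overline{q(1/\bar z)}}{q(z)} . \tag{8}$$

On the unit circle it equals $z^\ell e^{-2i\,\mathrm{Im}\log q(z)}$, that is,

$$B_w(z)=z^\ell\exp\Big[i\,\mathrm{Re}(wz)+i\,\mathrm{Re}\sum_{k\ge1}c_k(w)z^k\Big]. \tag{9}$$

Here $c_1=\tilde w-w$, $c_k=0$ for $2\le k\le\ell$, and $c_k=2i\gamma_{k-1}v^k/k$ for $k>\ell$.

The map $w\mapsto\tilde w$ is 1-Lipschitz, and $c_1$ vanishes for $|w|\le V/2$. By Eq. (7), the derivative of $c_k$ along any unit direction in the $w$-plane obeys, almost everywhere,

$$|\partial c_k(w)|\le3\cdot4^{1-k}\,\xi(w)^\ell,\qquad\xi(w)=\min\{1,2|w|/V\}. \tag{10}$$

Equations (7) and (8) also give

$$|B_w(z)|\le2^\ell e^{5|w|}\qquad(|z|=2). \tag{11}$$

## 4 Quantum State Reduction

Each factor in Eq. (8) is realized by a ring that passes through the pixel. The ring is coupled to a bus by the beam splitter

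$$\begin{pmatrix}-a&s\\ s&\bar a\end{pmatrix},\qquad s=\sqrt{1-|a|^2}.$$

If $\zeta$ marks one round trip, the transfer function is

$$-a+\frac{s^2\zeta z}{1-\bar a\zeta z}=\frac{\zeta z-a}{1-\bar a\zeta z}.$$

We place all $\ell d$ rings along one bus, with the beam splitters controlled by the pointer, and inject one photon. At step $n=0,1,\dots$ we apply the beam splitters in order and move the bus output coherently into a time bin $|n\rangle$. Between steps we apply $Q_z$ once, with the rings of pixel $x$ routed through $x$. Each step thus costs one pass, however the photon is spread over the rings. The amplitude $A_n(\omega)$ for leaving at step $n$ is given by

$$\sum_{n\ge0}A_n(\omega)\zeta^n=\prod_xB_{w_x}(\zeta z_x). \tag{12}$$

We stop after $N'$ passes. Parseval's identity on $|\zeta|=2$ and Eq. (11) give $\sum_n|A_n|^24^n\le4^{\ell d}e^{10dw_*}$. The probability that the photon has not left is therefore at most

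$$p_{\rm tail}=4^{-(N'-\ell d-8dw_*)} . \tag{13}$$

In that event we output zero. We first analyze the untruncated state and account for $p_{\rm tail}$ in Section 6.

Measuring the exit time would destroy the interference between different values of $n$. We instead measure the conjugate frequency $\nu\in[0,2\pi)$, using the vectors $\sum_ne^{-in\nu}|n\rangle$. The right side of Eq. (12) has modulus one at $\zeta=e^{i\nu}$. Hence $\nu$ is uniformly distributed, and the pointer is left in the pure state

$$\psi(\omega)\prod_xB_{w_x}(e^{i\nu}z_x). \tag{14}$$

The random exit time has been reduced to a known global phase shift of the object. The background factor $\prod_x(e^{i\nu}z_x)^\ell$ does not depend on $\omega$ and drops out.

## 5 Residual-Phase Extraction via Sampling

The residual terms in Eq. (9) can add coherently over the pixels, which would produce an error floor. We cancel their mean using a small fraction of the passes.

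Send a photon in the state $(|0\rangle+|x\rangle)/\sqrt2$ through the object $k$ times and make the canonical phase measurement. The outcome $\varphi$ has density $[1+\cos(\varphi-k\theta_x)]/2\pi$, so $2e^{i\varphi}$ is an unbiased estimate of $z_x^k$.

Repeat this $n_k$ times at independent uniformly random pixels. Let $Z_{x,k}$ be $d/n_k$ times the sum of the estimates obtained at $x$, with $Z_{x,k}=0$ if $n_k=0$. For any fixed coefficients $t_x$,

$$\mathbb E\Big|\sum_xt_x(Z_{x,k}-z_x^k)\Big|^2\le\frac{4d}{\max\{n_k,1\}}\sum_x|t_x|^2 . \tag{15}$$

This is a variance bound when $n_k\ge1$, and the Cauchy–Schwarz inequality when $n_k=0$.

For $m=0$, we spend all passes on $k=1$ and take $t_x=u_j(x)/d$. This gives $\varepsilon^2\le4/N\le4\mathcal E^2$, as required.

For $m\ge1$, choose $n_k=\lfloor\sigma d\,2^{-k}/(4k)\rfloor$. The total cost $\sum_kkn_k$ is at most $\sigma d/4$, and the prefactor in Eq. (15) is at most $32k2^k/\sigma$. Once $\nu$ is known, we subtract the estimated residual from the pointer phase. Up to a global phase, the state becomes $\psi e^{i\Phi}$ with

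$$\Phi=\mathrm{Re}\sum_j\omega_je^{i\nu}F_j+\Phi_{\rm res},\qquad\Phi_{\rm res}=\mathrm{Re}\sum_{k\ge1}e^{ik\nu}\sum_xc_k(w_x)(z_x^k-Z_{x,k}). \tag{16}$$

Differentiate along any real pointer coordinate, and apply Eqs. (10) and (15) to each $k$. The series $\sum_k(k2^k)^{1/2}4^{1-k}$ converges, so Minkowski's inequality gives, for every $z$, $\nu$ and almost every $\omega$,

$$\mathbb E_Z|\partial\Phi_{\rm res}|^2\le\frac C\sigma\sum_x\xi(w_x)^{2\ell}. \tag{17}$$

## 6 Image Reconstruction

We measure the momenta $p_j$ and $p_j'$ conjugate to $\mathrm{Re}\,\omega_j$ and $\mathrm{Im}\,\omega_j$, and set $\hat F_j=e^{-i\nu}(p_j-ip_j')$. The estimate $\hat b_j$ is the point of the unit disc nearest to $\hat F_j/d$. Since $\psi$ is real, every real number $t$ satisfies

$$\|(-i\partial-t)\psi e^{i\Phi}\|^2=\|\partial\psi\|^2+\int\psi^2(\partial\Phi-t)^2 .$$

Together with Eq. (17), this gives

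$$\mathbb E|\hat F_j-F_j|^2\le\frac{\pi^2M}{w_*^2}+\frac C\sigma\sum_x\mathbb E\,\xi(w_x)^{2\ell}, \tag{18}$$

where the last expectation is over the density $\psi^2$.

With a small absolute constant $c_0\le1/64$, we now choose

$$\rho=\mu^{1/(2m+2)},\qquad\ell=m-\lfloor\rho m/2\rfloor,\qquad w_*=\frac{c_0\sigma(\ell+1)\,\mu^{1/(2\ell+2)}}{\sqrt\kappa},\qquad N'=\lfloor N-\sigma d/4\rfloor .$$

The real and imaginary parts of $w_x$ are sums of $M$ independent symmetric variables bounded by $\alpha$. Hoeffding's inequality and the bound $|w_x|^2\le Mw_*^2$ give

$$\mathbb E|w_x|^{2\ell}\le(C\min\{\ell,M\}\,w_*^2)^\ell\le(C\kappa w_*^2)^\ell .$$

For small enough $c_0$, it follows that $\mathbb E\,\xi^{2\ell}\le4^{-\ell}\mu^{\ell/(\ell+1)}$. Since $4^{-\ell}\le(\ell+1)^{-2}$, both terms of Eq. (18) are at most

$$C_\sigma\,\kappa M\mu^{-1/(\ell+1)}/(\ell+1)^2 .$$

We have $\ell+1\ge(m+1)/2$ and $(m-\ell)/(\ell+1)\le\rho$. The second inequality gives $\mu^{1/(2\ell+2)}\ge\rho^{1+\rho}\ge\rho/2$. Dividing by $d^2$ and using $N\le(m+1)d$, we obtain

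$$\mathbb E|\hat b_j-b_j|^2\le C_\sigma\kappa\,\mathcal E^2 . \tag{19}$$

It remains to account for the truncation. Our choices satisfy

$$N/d-\ell\ge\sigma+\lfloor\rho m/2\rfloor\ge\sigma(2+\rho m)/4,\qquad8w_*\le\sigma(1+\rho m)/8 .$$

Since $\rho\ge d^{-1/4}$, it follows that

$$N'-\ell d-8dw_*\ge\sigma d(1+\rho m)/8-1\ge\sigma N^{3/4}/8-1 .$$

Truncation changes the state by at most $\sqrt{p_{\rm tail}}$ in norm, and $|\hat b_j-b_j|^2\le4$. It therefore adds at most $C\sqrt{p_{\rm tail}}\le C_\sigma N^{-2}\le C_\sigma\mathcal E^2$ to Eq. (19). This proves the upper bound in Eq. (5).

For block patterns and $m\ge1$, we run the one-pattern protocol, for which $\kappa=1$, on each block of $d'=d/M$ pixels. There are two cases.

- If $d'\ge2/\sigma$, each block receives $\lfloor N/M\rfloor\ge(m+\sigma/2)d'$ passes.
- If $d'<2/\sigma$, each block receives $md'$ passes and we use the bound for $m-1$. Here $d'^{1/m}\le2/\sigma$.

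In both cases each block mean has mean-square error at most $C_\sigma d'^{1/(m+1)}(M/N)^2$. The vector $(b_j)$ is $M^{-1/2}$ times an orthogonal transform of the block means. Hence $\varepsilon^2\le C_\sigma\mathcal E^2$.

Finally, $\hat O(x)=\sum_j\hat b_ju_j(x)$ estimates the projection of the object onto the span of the patterns. Its mean-square error per pixel is $\sum_j\mathbb E|\hat b_j-b_j|^2$. The bucket intensities $|b_j|^2$ are obtained with at most twice the error of $b_j$.

## 7 Quantum Advantage Analysis

### 7.1 Beyond the Shot-Noise Limit

For one pattern the theorem gives the following orders, with $N/d$ fixed inside each interval.

| Passes per pixel $N/d$ | Optimal error | Gain over $N^{-1/2}$ |
|---|---|---|
| $(0,1)$ | $d^{-1/2}$ | constant |
| $(1,2)$ | $d^{-3/4}$ | $d^{1/4}$ |
| $(2,3)$ | $d^{-5/6}$ | $d^{1/3}$ |
| $(m,m+1)$ | $d^{-1+1/(2m+2)}$ | $d^{\,m/(2m+2)}$ |

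The first row agrees with Ref. [7]. In the remaining rows, the earlier bounds discussed in Section 1 leave the whole range between $d^{-1}$ and $d^{-1/2}$ open. For fixed $m$, Eq. (5) is tight for every orthogonal set of binary patterns, and the gain is $(d/M)^{m/(2m+2)}$.

### 7.2 Onset of Heisenberg Scaling

Let $N\ge d$ be arbitrary and $m=\lfloor N/d\rfloor$. Apply Eq. (6) with $K=m+2$, and apply the upper bound with $m-1$ and budget $md$. For one pattern or for block patterns, this gives

$$c\Big(\frac dM\Big)^{1/(2m+4)}\le\frac{N\varepsilon}{\sqrt M}\le C\Big(\frac dM\Big)^{1/(2m)} \tag{20}$$

with absolute constants. Thus, for $N\ge d$, the Heisenberg law $\varepsilon=O(\sqrt M/N)$ holds if and only if $N=\Omega(d\ln(ed/M))$. Beyond this point the error decreases as $1/N$ without a floor.

## 8 Physical-Resource Estimate and Fundamental Limit

### 8.1 Resource Count

The coherent stage uses one photon, $\ell d\le N$ ring modes, at most $N+1$ time bins and $2M$ pointer coordinates. It needs no detector array. We assume ideal controlled couplers and do not optimize the gate count.

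The upper bound also assumes lossless passes. With transmission $\eta$ per pass, the photon survives with probability at least $\eta^N$, so the cascade is suited to $(1-\eta)N\lesssim1$. At fixed loss, $N^{-1/2}$ scaling is known to return asymptotically [18]. The lower bound below remains valid with loss, because a lossless protocol can simulate it.

### 8.2 Resource-Counted Advantage Bound

**Reduction to polynomials.** After purification, the output amplitudes of any protocol are polynomials in $z_1,\dots,z_d$ of total degree at most $N$, as in the polynomial method [19]. Refine the final measurement into rank-one elements and draw $z$ uniformly from the torus. Every posterior density then has the form $|p(z)|^2$, where $p$ is such a polynomial with unit $L^2$ norm. It suffices to bound

$$\Delta^2=\int|p|^2\sum_j|F_j-\hat F_j|^2$$

from below for all such $p$ and all constants $\hat F_j$. Equation (6) follows from

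$$\Delta^2\ge c_\sigma M^2\mu^{-1/K}/K^2 . \tag{21}$$

We use the Fourier basis, in which the powers of $z_x$ form a copy of $\ell^2(\mathbb Z)$ with number operator $\hat n$. Let $P$ project onto nonnegative powers.

**An explicit bound below one pass per pixel.** The components of $\bar z_xp$ containing the power $z_x^{-1}$ are orthogonal for different $x$. Each monomial of $p$ omits at least $d-N$ variables. Therefore $\|(1-P)\bar F_jp\|^2\ge d-N$ for each $j$, and

$$\varepsilon^2\ge(d-N)/d^2 . \tag{22}$$

Take the per-pattern operating point of Ref. [3], $d=4096$ and $N=3000$. A pattern measured on its own then has $\varepsilon>8\times10^{-3}$, about $24$ times $1/N$, even with active illumination.

**A Heisenberg bound.** The function

$$\hat z_x=z_x-M^{-1}\sum_ju_j(x)(F_j-\hat F_j)$$

does not depend on $z_x$. Orthogonality gives $\sum_x\|(z_x-\hat z_x)p\|^2=d\Delta^2/M^2$. Project $\hat z_x$ onto the unit disc, which can only decrease these errors, and call the resulting norms $\delta_x$.

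Write $p=\sum_nz_x^np_n$, with $p_{-1}=0$. The coefficients of $(\bar z_x-\bar{\hat z}_x)p$ are $p_{n+1}-\bar{\hat z}_xp_n$ for $n\ge-1$. Telescoping and the Cauchy–Schwarz inequality give $\|p_n\|^2\le(n+1)\delta_x^2$.

Let $\bar n_x=\sum_nn\|p_n\|^2$. At least half the weight lies on $n\le2\bar n_x$, so $\delta_x\ge1/(2\bar n_x+2)$. Since $\sum_x\bar n_x\le N\le Kd$, convexity gives

$$\Delta^2\ge M^2/(16K^2). \tag{23}$$

This proves Eq. (21) whenever $\mu^{-1/K}\le C_\sigma$. The rest of the proof treats small $\mu$.

**Leakage at one pixel.** For real $w$, let $T(w)=Pe^{iw\cos\theta}P$ act on $\ell^2(\mathbb N)$. Given real steps $w_1,\dots,w_r$, put

$$W=T(w_r)\cdots T(w_1),\qquad s_i=w_1+\dots+w_i,\qquad s_0=0,\qquad R=4K.$$

Call the steps *$y$-good* if $\max|w_i|\le y/2$ and $\max|s_i|\ge Ry$. Let $\Pi_k$ project onto the powers $0,\dots,k-1$. We claim that there is an absolute constant $D\ge1$ such that, for $y$-good steps with $0<y\le1$ and for $1\le k\le2K$,

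$$\Pi_k\le D^Rr\,y^{-2k}(1-W^\dagger W)+(Dy)^R . \tag{24}$$

To prove this, take a unit vector $\phi\in\ell^2(\mathbb N)$ and let $\chi=1-\|W\phi\|^2$. The squared norms discarded by the $r$ projections sum to $\chi$. Hence $e^{is_i\cos\theta}\phi$ lies within $\sqrt{r\chi}$ of $\ell^2(\mathbb N)$ for every $i$. The function

$$f(s)=\langle-1|e^{is\cos\theta}|\phi\rangle$$

therefore satisfies $|f(s_i)|\le\sqrt{r\chi}$. All its derivatives are bounded by one on the real line.

By reflection, assume that the partial sums reach $+Ry$. For $j=0,\dots,R$, the first partial sum that is at least $jy$ has the form $t_jy$ with $j\le t_j<j+\frac12$. Thus $|t_i-t_j|\ge|i-j|/2$.

Let $G(t)$ be the degree-$R$ Taylor polynomial of $f(ty)$ at zero. Then

$$|G(t_j)|\le\beta_0:=\sqrt{r\chi}+(ey)^{R+1}.$$

Lagrange interpolation gives, on the circle $|t|=R$,

$$|G(t)|\le\beta_0\sum_{j=0}^R\frac{(3R)^R2^R}{j!(R-j)!}\le(12e)^R\beta_0 .$$

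By Cauchy's estimate, $|G^{(n)}(0)|\le(12e)^R\beta_0$ for $n\le R$. Equivalently,

$$|\langle-1|\cos^n\theta|\phi\rangle|\le y^{-n}(12e)^R\beta_0 .$$

Since $\phi$ has no negative powers, $\langle n|\phi\rangle=2\langle-1|\cos((n+1)\theta)|\phi\rangle$. The Chebyshev polynomial of degree $n+1$ has coefficients of total modulus at most $3^{n+1}$. Hence

$$|\langle n|\phi\rangle|\le2\cdot3^{k}y^{-k}(12e)^R\beta_0\qquad(n<k).$$

Squaring, summing over $n<k$, and using $2k\le R$ proves Eq. (24).

**Weighting by the number of passes.** Define

$$\beta=\frac4\sigma\ln(9K),\qquad J=\beta K,\qquad r=\lceil10^6J^4\rceil,\qquad\lambda=\beta\mu,\qquad\mu'=4JrD^R\mu,\qquad y_0=\frac\sigma{2D}.$$

Then $(\mu'/\mu)^{1/K}\le C_\sigma$. If $\mu'>y_0^{4K}$, Eq. (23) already suffices. We therefore assume $\mu'\le y_0^{4K}$.

Suppose the steps are $y$-good, with $y\le y_0$ and $y^{2k}\ge\mu'$ for some $1\le k\le2K$. Multiply Eq. (24) by $2\lambda k$. We have $2\lambda kD^Rr\le\mu'$ and $k(Dy)^R\le\sigma/4$, so

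$$W^\dagger W\le1+2\lambda(\sigma/4-k\Pi_k)\le e^{2\lambda(\hat n-k+\sigma/4)} .$$

Consequently

$$\Gamma:=\|We^{-\lambda\hat n}\|\le e^{-\lambda(k-\sigma/4)} . \tag{25}$$

For arbitrary steps $\Gamma\le1$, so Eq. (25) always holds with $k=0$.

**From one pixel to all patterns.** Let $X_j=\mathrm{Re}(F_j-\hat F_j)$. For a number $\Omega>0$ fixed below, define the positive operator

$$\mathcal A=P\exp\Big(-\frac{\Omega^2\|X\|^2}{2rM}\Big)P .$$

Two applications of Jensen's inequality give

$$\langle p|\mathcal A^r|p\rangle\ge\langle p|\mathcal A|p\rangle^r\ge e^{-\Omega^2\Delta^2/2M}. \tag{26}$$

Write each factor of $\mathcal A^r$ as the average of $Pe^{i\omega\cdot X}P$ over an independent real Gaussian vector $\omega$ with covariance $\Omega^2I/(rM)$. Up to a scalar phase, $\mathcal A^r$ is then an average of tensor products $\bigotimes_xW_x$. The steps at pixel $x$ are the variables $\sum_j\omega_ju_j(x)$, which are independent across the $r$ factors and have variance $\Omega^2/r$. Since $p$ has degree at most $N$,

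$$\langle p|\mathcal A^r|p\rangle\le e^{\lambda N}\,\mathbb E\prod_x\Gamma_x .$$

To handle the correlations between pixels, we use the Gaussian form of the geometric Brascamp–Lieb inequality [20]. It states the following. If unit vectors $v_x\in\mathbb R^M$ satisfy $\sum_x\mu\,v_xv_x^{\mathsf T}=I$, then nonnegative measurable functions $\phi_x$ obey

$$\mathbb E\prod_x\phi_x(v_x\cdot g)^\mu\le\prod_x\big(\mathbb E\,\phi_x(g_1)\big)^\mu,$$

where $g$ is a standard Gaussian vector and $g_1$ is its first coordinate.

The hypothesis holds for $v_x=(u_j(x))_j/\sqrt M$. Applying the inequality successively to the $r$ Gaussian vectors gives $\mathbb E\prod_x\Gamma_x\le(\mathbb E\,\Gamma^{1/\mu})^M$. Comparison with Eq. (26) yields

$$\frac{\Omega^2\Delta^2}{2M^2}\ge-\frac{\beta N}d-\ln\mathbb E\,\Gamma^{1/\mu}. \tag{27}$$

**The Gaussian average.** The sequence $f_k=(\mu')^{-1/k}$ is decreasing and convex. Set

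$$h_k=\frac{\Omega^2f_k}{26R^2},$$

and fix $\Omega$ by the condition $h_K-h_{K+1}=\beta$. With $H=h_{K+1}+\beta K$, convexity gives

$$h_k+\beta(k-1)\ge H\qquad(k\ge1). \tag{28}$$

Since $\ln(1/\mu')\ge4K\ge K+1$, we also have

$$h_{K+1}=\frac{\beta}{f_K/f_{K+1}-1}\le\frac{\beta K(K+1)}{\ln(1/\mu')}\le J .$$

Thus $H\le2J$.

For $1\le k\le2K$, define $y_k>0$ by

$$\frac{\Omega^2}{26R^2y_k^2}=\min\{h_k,H\}.$$

Then $f_{2K}\le y_k^{-2}\le f_k$. Hence $y_k\le y_0$ and $y_k^{2k}\ge\mu'$, as Eq. (25) requires. Moreover $y_k^2\ge\Omega^2/(832J^3)$.

The steps can fail to be $y_k$-good in two ways.

1. Some step exceeds $y_k/2$ in modulus. This has probability at most $2r\,e^{-r/(6656J^3)}\le e^{-2J}\le e^{-H}$.
2. All partial sums have modulus below $L=Ry_k$. One step has variance at most $L^2$. We can therefore form at least $\Omega^2/(26L^2)-1$ disjoint runs of consecutive steps, each with variance between $25L^2$ and $26L^2$. Every run must have a sum of modulus below $2L$, which has probability at most $4/(5\sqrt{2\pi})<1/e$. This failure has probability at most $e^{1-\min\{h_k,H\}}$.

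The total failure probability is at most $4e^{-\min\{h_k,H\}}$.

Let $\Lambda$ be the largest $k\le2K$ for which the steps are $y_k$-good, with $\Lambda=0$ if there is none. The event $\Lambda=k-1$ implies failure at level $k$. Equation (28) then gives

$$\mathbb E\,e^{-\beta\Lambda}\le e^{-2J}+4\sum_{k=1}^{2K}e^{-\beta(k-1)-\min\{h_k,H\}}\le9Ke^{-H}.$$

By Eq. (25), $\mathbb E\,\Gamma^{1/\mu}\le9Ke^{\beta\sigma/4-H}$. Substitute this into Eq. (27), and use $N/d\le K-\sigma$ and $\ln(9K)=\beta\sigma/4$. We find

$$\frac{\Omega^2\Delta^2}{2M^2}\ge h_{K+1}+\frac{\beta\sigma}2\ge\frac\sigma2h_K .$$

Therefore

$$\Delta^2\ge\frac{\sigma M^2(\mu')^{-1/K}}{416K^2}\ge\frac{c_\sigma M^2\mu^{-1/K}}{K^2}.$$

This is Eq. (21), and it completes the proof of the theorem. ∎

## 9 Conclusion

The precision of coherent SPI is governed by the integer number of passes available per pixel. Below one pass per pixel, quantum processing improves on shot noise by at most a constant factor. Each further pass lowers the error exponent, and Heisenberg scaling begins at order $d\ln(ed/M)$ passes. All-pass filtering attains this law, and no adaptive quantum protocol improves on it by more than a constant.

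We have not optimized the constants, resolved the transition close to integer values of $N/d$, or found the optimal protocol with loss. For general patterns, a factor $\sqrt{\min\{m+1,M\}}$ remains between the two bounds when both $m$ and $M$ grow.

## References

[1] M. P. Edgar, G. M. Gibson and M. J. Padgett, Nat. Photonics **13**, 13 (2019).

[2] P. Clemente, V. Durán, E. Tajahuerce, P. Andrés, V. Climent and J. Lancis, Opt. Lett. **38**, 2524 (2013).

[3] B.-R. Yu, Y.-Z. Zhang, K.-X. Jia, Q.-Q. Bao, S.-Y. Meng and X.-H. Chen, Reinventing the single-pixel imaging paradigm via quantum-operator-based signal processing, arXiv:2608.21783.

[4] V. Giovannetti, S. Lloyd and L. Maccone, Phys. Rev. Lett. **96**, 010401 (2006).

[5] K. Qian et al., Heisenberg-scaling measurement protocol for analytic functions with quantum sensor networks, arXiv:1901.09042.

[6] L. O. Conlon, E. Abbasgholinejad, Z.-Y. Wei, J. Bringewatt and A. V. Gorshkov, Optimal multifunction estimation in quantum sensor networks, arXiv:2612.27374.

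[7] E. Tang and J. Wright, Amplitude amplification and estimation require inverses, arXiv:2507.23787.

[8] G. Brassard, P. Høyer, M. Mosca and A. Tapp, Contemp. Math. **305**, 53 (2002).

[9] K. Chen, Inverse-free quantum state estimation with Heisenberg scaling, arXiv:2510.25750.

[10] F. Escudero Gutiérrez, J. Lee and S. Zur, Hamiltonian locality testing and certification do not achieve the Heisenberg limit, arXiv:2610.03205.

[11] S. P. Jordan, Phys. Rev. Lett. **95**, 050501 (2005).

[12] A. Cornelissen, Y. Hamoudi and S. Jerbi, Near-optimal quantum algorithms for multivariate mean estimation, Proc. STOC (2022).

[13] C. K. Madsen and G. Lenz, IEEE Photon. Technol. Lett. **10**, 994 (1998).

[14] A. Belovs, S. Jeffery and D. Yolcu, Taming quantum time complexity, Quantum **8**, 1444 (2024).

[15] G. H. Low, Multivariate quantum signal processing, arXiv:2610.01125.

[16] S. A. Khan, S. Prabhu, L. G. Wright and P. L. McMahon, arXiv:2507.15845.

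[17] J. L. Hodges and E. L. Lehmann, Ann. Math. Statist. **21**, 182 (1950).

[18] R. Demkowicz-Dobrzański, J. Kołodyński and M. Guţă, Nat. Commun. **3**, 1063 (2012).

[19] R. Beals, H. Buhrman, R. Cleve, M. Mosca and R. de Wolf, J. ACM **48**, 778 (2001).

[20] H. J. Brascamp and E. H. Lieb, Adv. Math. **20**, 151 (1976); K. Ball, Volumes of sections of cubes and related problems, Lecture Notes in Math. **1376**, 251 (1989).
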